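\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mG}{\mathsf G}
\newcommand{\mH}{\mathsf H}
\newcommand{\mV}{\mathsf V}
\newcommand{\mE}{\mathsf E}
\newcommand{\mB}{\mathsf B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Courant-sharp eigenfunctions of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all graphs on which Pleijel's theorem holds, in the sense that for generic edge lengths only finitely many Laplace eigenfunctions attain Courant's bound.
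They are the graphs with no leaf, no two disjoint cycles and no $K_4$ minor.
More precisely, for rationally independent edge lengths the nodal surplus takes exactly the values $1,\dots,\beta-1$ on these graphs and all values $0,\dots,\beta$ on every other graph, where $\beta$ is the first Betti number.
We also show that generic Courant-sharp eigenfunctions have density at most $2^{-\beta}$.
On graphs without loops, equality holds if and only if no two cycles share an edge, and the same condition characterizes the graphs with binomially distributed nodal surplus.
The proofs combine the recurrence of the secular matrix with a quadratic form on the cycle space, for which we either construct an isotropic vector or arrange definiteness.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{metric graph} consists of finitely many intervals joined at their endpoints, and the Laplacian on it is the simplest example of a \emph{quantum graph}.
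By Courant's theorem, the eigenfunction of a simple $n$-th eigenvalue has $\nu_n\le n$ nodal domains. It is called \emph{Courant-sharp} if equality holds.
On an interval every eigenfunction is Courant-sharp.
On a bounded planar domain, Pleijel \cite{Pleijel} proved that only finitely many Dirichlet eigenfunctions are.

We ask which graphs side with the interval and which with the plane.
Pleijel's argument goes through the inequality $\limsup \nu_n/n<1$, and this route is closed on graphs, where the upper limit is known to be $1$ in many cases \cite{HKMP,PT}.
His conclusion may nevertheless be true.
It fails on trees, but Band, Berkolaiko and Weyand \cite{BBW} discovered graphs with an \emph{anomalous} nodal count, on which generic eigenfunctions of high energy always miss Courant's bound.
To our knowledge, it has remained open which graphs show this anomaly.

Theorems~\ref{thm:values} and~\ref{thm:Pleijel} give the complete list.
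Theorem~\ref{thm:density} is a quantitative version of Pleijel's theorem which is valid on every graph.
Theorem~\ref{thm:binomial} identifies its cases of equality among graphs without loops. It thereby extends the binomial law of Alon, Band and Berkolaiko \cite{ABB18} and supplies its converse.

Our starting point is the method of Pl\"umer and T\"aufer \cite{PT}.
They encode an eigenfunction by its values and derivatives at the vertices, which yields a real secular matrix that is almost periodic in the frequency.
Whenever this matrix returns close to its value at a zero where the determinant changes sign, there is a new eigenfunction resembling the old one.
For standard conditions they return to frequency zero. This confines them to trees, since otherwise the kernel at frequency zero contains the whole cycle space.
We return instead to points which have frequency zero only on a spanning forest.
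There the cycle space carries a non-degenerate quadratic form whose index gives the nodal count, and the problem becomes one of deciding when this form can be definite.

Section~\ref{sec:results} contains notation and the main results.
The quadratic form is introduced in Section~\ref{sec:form}, where we also treat the anomalous graphs.
Section~\ref{sec:recurrence} completes the proofs of Theorems~\ref{thm:values} and~\ref{thm:Pleijel}, and Section~\ref{sec:density} is devoted to Theorems~\ref{thm:density} and~\ref{thm:binomial}.

\section{Preliminaries and main results}\label{sec:results}

Throughout, $\mG=(\mV,\mE)$ is a finite connected graph with at least one edge, and $\beta=|\mE|-|\mV|+1$.
Loops and pairs of parallel edges are allowed and count as cycles.
We orient the edges and write $e=uv$ for an edge from $u$ to $v$.
The list $\mE_v$ of edges at $v$ contains every loop twice, once for each end, and its length is the \emph{degree} of $v$.
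A \emph{leaf} is a vertex of degree one.
Vertices of degree two have no effect on the operator, so we assume that $\mG$ has none. This excludes the circle.
We say that $\mG$ has a \emph{$K_4$ minor} if there are four disjoint connected sets of vertices, any two of which are joined by an edge.

Edge lengths $\ell\in(0,\infty)^{\mE}$ turn $\mG$ into a metric graph $\cG=(\mG,\ell)$ of total length $L$.
The Laplacian $-\Delta$ acts as $\psi\mapsto-\psi''$ on each edge, subject to \emph{standard conditions}: $\psi$ is continuous, and at each vertex the derivatives pointing into the edges sum to zero.
Its eigenvalues are $0=\lambda_1<\lambda_2\le\dots$. We write $\lambda_n=\omega_n^2$ and denote real eigenfunctions by $\psi_n$.

An index $n\ge2$ is \emph{generic} if $\lambda_n$ is simple and $\psi_n$ vanishes at no vertex.
In this case $\psi_n$ has a finite number $\phi_n$ of zeros, and its \emph{nodal surplus}
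\[
\sigma_n:=\phi_n-(n-1)
\]
lies between $0$ and $\beta$, see \cite{GSW,Berkolaiko08,BBS}.
As soon as $\omega_n\ell_e>\pi$ for all $e$, every edge contains a zero and all nodal domains are trees. Counting Euler characteristics then gives
\begin{equation}\label{eq:domains}
\nu_n=\phi_n+1-\beta=n-(\beta-\sigma_n).
\end{equation}
For large generic $n$, being Courant-sharp therefore means $\sigma_n=\beta$.

We use two known results on the abundance of generic indices.
\begin{itemize}
\item For all $\ell$ in a residual subset of $(0,\infty)^{\mE}$, every eigenvalue is simple, and every eigenfunction either vanishes at no vertex or is supported on a single loop \cite[Theorem~3.6]{BL}.
\item If $\mG$ has no loops and $\ell$ is rationally independent, then the generic indices have density one; see \cite[Proposition~A.1]{ABB18} and \cite[Section~1.3]{AB}.
\end{itemize}
For rationally independent $\ell$, the densities
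\[
p_j:=\lim_{N\to\infty}\frac1N\,\#\{n\le N: n\text{ is generic and }\sigma_n=j\},\qquad 0\le j\le\beta,
\]
exist and satisfy $p_j=p_{\beta-j}$, see \cite{ABB18} or Lemma~\ref{lem:density} below.

Which of the values $0,\dots,\beta$ actually occur has been known for particular families.
Band \cite{Band} showed that a value which occurs once recurs infinitely often, together with its mirror image $\beta-j$.
If the cycles of $\mG$ are pairwise vertex-disjoint, then the surplus is binomially distributed over the generic indices \cite[Theorem~2.3]{ABB18}, so all values occur.
In contrast, $0$ and $\beta$ never occur on two copies of a metric tree glued along their leaves \cite{BBW}. This includes the mandarin graphs, which consist of two vertices joined by parallel edges.
Mandarins, and graphs made of loops and pendant edges, are studied further in \cite{ABB24}. For a recent survey of nodal statistics see \cite{BGn}.

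We call $\mG$ \emph{anomalous} if it has no leaf and at least one of the following holds:
\begin{enumerate}[({A}1)]
\item some vertex lies on every cycle;
\item $\mG$ has exactly three vertices and no loop.
\end{enumerate}
By Lemma~\ref{lem:graphs}, these are precisely the graphs with no leaf, no two vertex-disjoint cycles and no $K_4$ minor.

\begin{theorem}\label{thm:values}
\leavevmode
\begin{enumerate}[(i)]
\item If $\mG$ is anomalous, then $1\le\sigma_n\le\beta-1$ for all edge lengths and all generic $n$.
\item Let $\ell$ be rationally independent. Then $p_j>0$ for $1\le j\le\beta-1$. If $\mG$ is not anomalous, then also $p_0>0$ and $p_\beta>0$.
\end{enumerate}
\end{theorem}

Part (ii) needs some arithmetic hypothesis, see Remark~\ref{rem:symmetric}.
As a consequence of Theorem~\ref{thm:values}, we find the exact range of validity of Pleijel's theorem for generic edge lengths.

\begin{theorem}\label{thm:Pleijel}
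For every $\mG$ there is a residual set of edge lengths for which the spectrum is simple and the following holds.
If $\mG$ is anomalous, then $\nu_n=n$ for only finitely many $n$.
Otherwise, $\nu_n=n$ on a set of indices of positive density.
\end{theorem}

For the exceptional edge lengths we make no claim about eigenfunctions which vanish at a vertex or belong to a multiple eigenvalue.

Even when Pleijel's theorem fails, Courant-sharp eigenfunctions are exponentially rare in the number of cycles.

\begin{theorem}\label{thm:density}
For every $\mG$ and all rationally independent edge lengths, $p_0=p_\beta\le2^{-\beta}$.
\end{theorem}

The constant is optimal for every $\beta$, and on graphs without loops we can say exactly when it is attained.

\begin{theorem}\label{thm:binomial}
Let $\mG$ have no loops and let $\ell$ be rationally independent. The following are equivalent:
\begin{enumerate}[(a)]
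\item no two distinct cycles of $\mG$ share an edge;
\item $p_j=2^{-\beta}\binom{\beta}{j}$ for all $j$;
\item $p_\beta=2^{-\beta}$.
\end{enumerate}
\end{theorem}

In (a), cycles may share vertices, which is not allowed in \cite{ABB18}.
The exclusion of loops matters: the figure eight satisfies (a) but is anomalous.

\section{A form on the cycle space and its application to anomalous graphs}\label{sec:form}

Let $\TT=\RR/2\pi\ZZ$.
A \emph{state} at a point $\kappa\in\TT^{\mE}$ is a family $(f,p)$ of real numbers $f_v$ and $p_{v,e}$, for $v\in\mV$ and $e\in\mE_v$, such that
\begin{equation}\label{eq:state}
\sum_{e\in\mE_v}p_{v,e}=0\quad(v\in\mV),
\qquad
\begin{pmatrix}f_v\\p_{v,e}\end{pmatrix}
=\begin{pmatrix}\cos\kappa_e&\sin\kappa_e\\ \sin\kappa_e&-\cos\kappa_e\end{pmatrix}
\begin{pmatrix}f_u\\p_{u,e}\end{pmatrix}\quad(e=uv).
\end{equation}
Up to sign conventions, these are the equations of the secular matrix of \cite{PT}, with $\omega\ell_e$ replaced by a free variable $\kappa_e$.
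For $\omega>0$, the states at $\omega\ell$ correspond to the solutions of $-\Delta\psi=\omega^2\psi$. Here $f_v=\psi(v)$, and $\omega p_{v,e}$ is the derivative of $\psi$ at $v$ pointing into $e$.

The matrix in \eqref{eq:state} is a reflection, so that
\begin{equation}\label{eq:amplitude}
I_e:=f_u^2+p_{u,e}^2=f_v^2+p_{v,e}^2\qquad(e=uv).
\end{equation}
Conversely, any $(f,p)$ which satisfies \eqref{eq:amplitude} and the first condition in \eqref{eq:state} is a state at some $\kappa$.
A state is \emph{nowhere vanishing} if $f_v\ne0$ for all $v$. For such a state we define
\[
r_e:=\frac{\sin\kappa_e}{f_uf_v}\quad(e=uv),\qquad Q(y):=\sum_{e\in\mE}r_e|y_e|^2\quad(y\in\CC^{\mE}).
\]
From \eqref{eq:state} we get $p_{u,e}f_v+p_{v,e}f_u=I_e\sin\kappa_e$, that is,
\begin{equation}\label{eq:resistance}
r_eI_e=\frac{p_{u,e}}{f_u}+\frac{p_{v,e}}{f_v}.
\end{equation}

We shall also need magnetic fluxes $\alpha\in\TT^{\mE}$.
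Define $d_\alpha\colon\CC^{\mV}\to\CC^{\mE}$ by $(d_\alpha g)_e=e^{i\alpha_e}g_v-g_u$ for $e=uv$, and let $Z_\alpha:=\ker d_\alpha^*$.
The space $Z:=Z_0$ of complex \emph{flows} is the cycle space of $\mG$ and has dimension $\beta$.
Let $-\Delta_\alpha$ be the operator associated with the form $\int|\psi'|^2$ on those edgewise $H^1$ functions for which there is $f\in\CC^{\mV}$ with $\psi_e(0)=f_u$ and $\psi_e(\ell_e)=e^{i\alpha_e}f_v$ for all $e=uv$.
We denote its eigenvalues by $\lambda_n(\alpha)$, the number of eigenvalues below $\omega^2$ by $N_\alpha(\omega)$, and the multiplicity of $\omega^2$ by $m_\alpha(\omega)$.
For $\tau\in\{0,\pi\}^{\mE}$, the real eigenfunctions of $-\Delta_\tau$ with eigenvalue $\omega^2>0$ correspond to the non-zero states at $\omega\ell+\tau$.

If $\sin\kappa_e\neq0$ for all $e$, consider the Hermitian form
\[
M(\kappa,\alpha)[f]:=\sum_{e=uv}\frac{\cos\kappa_e\,(|f_u|^2+|f_v|^2)-2\re\big(\overline{f_u}\,e^{i\alpha_e}f_v\big)}{\sin\kappa_e},\qquad f\in\CC^{\mV}.
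\]
Eliminating $p$ from \eqref{eq:state} identifies the states at $\kappa$ with the real kernel of $M(\kappa,0)$.
We write $n_-$ and $n_0$ for the number of negative and zero eigenvalues of a form. If $\omega\ell_e\notin\pi\ZZ$ for all $e$, then
\begin{equation}\label{eq:counting}
N_\alpha(\omega)=\sum_{e\in\mE}\Big\lfloor\frac{\omega\ell_e}{\pi}\Big\rfloor+n_-\big(M(\omega\ell,\alpha)\big),
\qquad m_\alpha(\omega)=n_0\big(M(\omega\ell,\alpha)\big).
\end{equation}
Indeed, the form domain is the direct sum of the functions vanishing at all vertices and the edgewise solutions of $-\psi''=\omega^2\psi$.
The two summands are orthogonal with respect to $\int(|\psi'|^2-\omega^2|\psi|^2)$.
On the first this form is non-degenerate with index $\sum_e\lfloor\omega\ell_e/\pi\rfloor$, and on the second it equals $\omega M(\omega\ell,\alpha)[f]$.
In particular, we have the Weyl law $N_\alpha(\omega)=L\omega/\pi+O(1)$.

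The next proposition is a form of the nodal--magnetic theorem of Berkolaiko, Colin de Verdi\`ere and Berkolaiko--Weyand \cite{Berkolaiko13,CdV,BW}.
On discrete graphs, the description of the surplus by a form on the cycle space appears in \cite{BDF,BBG}.
We include a proof, since we need it for all fluxes at once.

\begin{proposition}\label{prop:index}
Let $\omega>0$ and $\tau\in\{0,\pi\}^{\mE}$, and let $(f,p)$ be a nowhere vanishing state at $\kappa=\omega\ell+\tau$.
There is an integer $\phi$ such that, for all $\alpha\in\TT^{\mE}$,
\begin{align}
N_{\tau+\alpha}(\omega)&=\phi-n_-(Q|_{Z_\alpha})-n_0(Q|_{Z_\alpha}),\label{eq:N}\\
m_{\tau+\alpha}(\omega)&=\dim\ker d_\alpha+n_0(Q|_{Z_\alpha}).\label{eq:m}
\end{align}
If $\tau=0$, then $\phi$ is the number of zeros of the corresponding eigenfunction.
\end{proposition}

\begin{proof}
Subdivide the edges, at points where the eigenfunction does not vanish, into pieces shorter than $\pi/\omega$. Place $\tau_e$ and $\alpha_e$ on one piece of $e$.
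By \eqref{eq:resistance}, $r_e$ is the sum of the corresponding numbers of the pieces, because the contributions of the new vertices cancel.
An element of $Z_\alpha$ has the same modulus on all pieces of $e$.
Hence neither $Q|_{Z_\alpha}$ nor $\dim\ker d_\alpha$ changes, and we may assume that $\omega\ell_e<\pi$ for all $e$.

Now all $r_e$ are non-zero, and we set $\phi:=\#\{e:r_e<0\}$.
If $\tau=0$, an edge contains one zero if $r_e<0$ and none otherwise.
By \eqref{eq:counting}, the left-hand sides of \eqref{eq:N} and \eqref{eq:m} are $n_-$ and $n_0$ of $M(\omega\ell,\tau+\alpha)=M(\kappa,\alpha)$.

The equation $M(\kappa,0)f=0$ says that $f_v^2\sum_{e\in\mE_v}\cot\kappa_e=\sum_{e\in\mE_v}r_e^{-1}$ for every $v$.
With $R:=\operatorname{diag}(r_e)$ it follows that
\[
M(\kappa,\alpha)[fg]=\sum_{e\in\mE}r_e^{-1}|(d_\alpha g)_e|^2=Q(R^{-1}d_\alpha g),\qquad g\in\CC^{\mV}.
\]
Thus, for $W:=R^{-1}\ran d_\alpha$, the form $M(\kappa,\alpha)$ has index $n_-(Q|_W)$ and nullity $\dim\ker d_\alpha+n_0(Q|_W)$.
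The form $Q$ is non-degenerate on $\CC^{\mE}$ with index $\phi$, and $Z_\alpha$ is the $Q$-orthogonal complement of $W$.
Therefore both restrictions have the radical $W\cap Z_\alpha$, and
\[
n_-(Q|_W)+n_-(Q|_{Z_\alpha})+\dim(W\cap Z_\alpha)=\phi .
\]
This proves both formulas.
\end{proof}

Let $\Sigma_j$ be the set of all $\kappa\in\TT^{\mE}$ which carry a nowhere vanishing state such that $Q|_Z$ is non-degenerate with index $j$.
The states at such a point form a line. To see this, apply \eqref{eq:m} with $\omega=1$, $\tau=\alpha=0$ and edge lengths congruent to $\kappa$.
Taking $\tau=\alpha=0$ in Proposition~\ref{prop:index} also shows, for $n\geq2$, that
\begin{equation}\label{eq:surplus}
n\text{ is generic and }\sigma_n=j\quad\Longleftrightarrow\quad\omega_n\ell\in\Sigma_j .
\end{equation}
If $(f,p)$ is a state at $\kappa$, then $(f,-p)$ is a state at $-\kappa$ with form $-Q$. Hence
\begin{equation}\label{eq:reflection}
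\Sigma_{\beta-j}=-\Sigma_j .
\end{equation}

The obstruction to definiteness is the following.

\begin{lemma}\label{lem:isotropic}
Consider a nowhere vanishing state and put $A_e:=\sqrt{I_e}$.
\begin{enumerate}[(i)]
\item Every $y\in\CC^{\mE}$ with $|y_e|=A_e$ for all $e$ satisfies $Q(y)=0$.
\item For every vertex $v$ which is not a leaf, there are $z_{v,e}\in\CC$, $e\in\mE_v$, with $|z_{v,e}|=A_e$ and $\sum_{e\in\mE_v}z_{v,e}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{eq:resistance} over all edges gives $Q(y)=\sum_v f_v^{-1}\sum_{e\in\mE_v}p_{v,e}=0$, which is (i).
For (ii), let $v$ have degree $d\ge2$ and fix $e\in\mE_v$. With sums running over the other entries $e'$ of $\mE_v$,
\[
A_e=\Big|f_v+i\sum_{e'}p_{v,e'}\Big|\le\Big|(d-1)f_v+i\sum_{e'}p_{v,e'}\Big|\le\sum_{e'}|f_v+ip_{v,e'}|=\sum_{e'}A_{e'} .
\]
The claim follows from Lemma~\ref{lem:polygon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}\,(i)]
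Let $n$ be generic. We construct a flow $y\in Z$ with $|y_e|=A_e$ for all $e$.
By Lemma~\ref{lem:isotropic}\,(i), $Q|_Z$ is then neither positive nor negative definite, and \eqref{eq:surplus} gives $0<\sigma_n<\beta$.

Suppose that the vertex $o$ lies on every cycle, so that $\mG-o$ is a forest.
For each $v\ne o$ choose numbers $z_{v,e}$ as in Lemma~\ref{lem:isotropic}\,(ii).
The numbers belonging to one vertex may be multiplied by a common factor of modulus one.
Proceeding outwards from a root in each tree, we can thus achieve $z_{u,e}=-z_{v,e}$ for all edges $e=uv$ of the forest.
Let $y$ carry the amount $z_{v,e}$ out of $v$ along $e$, and put $y_e=A_e$ on the loops at $o$.
The divergence of $y$ vanishes at all $v\ne o$. Since divergences sum to zero, it vanishes at $o$ as well.

Suppose next that $\mG$ has three vertices and no loop.
Its edges form three bundles of parallel edges, which we orient cyclically.
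For each bundle, the possible values of $|\sum_e y_e|$ under the constraints $|y_e|=A_e$ form a closed interval, by Lemma~\ref{lem:polygon}. For an empty bundle this interval is $\{0\}$.
Lemma~\ref{lem:isotropic}\,(ii), applied at the common vertex of two bundles, shows that any two of the intervals meet.
Hence all three have a common point $\rho$.
After a rotation, the sum over each bundle equals $\rho$, and then $y$ is a flow.
\end{proof}

\begin{remark}\label{rem:symmetric}
The same argument recovers the examples of \cite{BBW}.
Let $\cG$ consist of two isometric copies of a tree glued along their leaves.
The eigenfunction of a simple eigenvalue is even or odd, so $A_e$ is symmetric.
We build $y$ on one copy as above, letting it exit through the leaves, and continue it by the reversed flow on the other copy.
Such graphs may well contain two disjoint cycles, so Theorem~\ref{thm:values}\,(ii) can fail for rationally dependent lengths.
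\end{remark}

\section{Recurrence and the construction of Courant-sharp eigenfunctions}\label{sec:recurrence}

A subset of $(0,\infty)$ is \emph{relatively dense} if it meets every interval of some fixed length in $(0,\infty)$.
For rationally independent $\ell$ and non-empty open $U\subset\TT^{\mE}$, Kronecker's theorem and the compactness of the torus imply that $\{\omega>0:\omega\ell\in U\}$ is relatively dense.
The next lemma is the recurrence argument of \cite{PT}, applied at an arbitrary point of $\Sigma_j$. See also \cite{BG,Band} for the use of the flow $\omega\mapsto\omega\ell$.

\begin{lemma}\label{lem:recurrence}
Let $\kappa^0\in\Sigma_j$ and $\ell\in(0,\infty)^{\mE}$.
Then $0$ is an isolated point of $\{s\in\RR:\kappa^0+s\ell\in\Sigma_j\}$.
If $\ell$ is rationally independent, then $\{\omega>0:\omega\ell\in\Sigma_j\}$ is relatively dense, and in particular $p_j>0$.
\end{lemma}

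\begin{proof}
Represent each $\kappa_e^0$ by a positive number and view the state at $\kappa^0$ as an eigenfunction of frequency $1$ on the graph with these lengths.
Subdivide the edges, away from its zeros, into pieces shorter than $\pi$.
For $\kappa$ near $\kappa^0$, add $\kappa_e-\kappa_e^0$ to the length of the first piece of $e$. Let $M^\sharp(\kappa)$ be the resulting real symmetric matrix $M(\cdot,0)$ of the subdivided graph.
Its kernel corresponds to the states at $\kappa$.

Zero is a simple eigenvalue of $M^\sharp(\kappa^0)$.
On a neighbourhood $U$ of $\kappa^0$ it continues to a smooth simple eigenvalue $\mu(\kappa)$ with a smooth unit eigenvector, while all other eigenvalues stay non-zero.
Being nowhere vanishing, and having a non-degenerate form $Q|_Z$ of index $j$, are open conditions on a state.
After shrinking $U$ we therefore have
\[
\Sigma_j\cap U=\{\kappa\in U:\mu(\kappa)=0\}.
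\]
For real $a,b$,
\[
\frac{\partial}{\partial\theta}\,\frac{(a^2+b^2)\cos\theta-2ab}{\sin\theta}=-a^2-\Big(\frac{b-a\cos\theta}{\sin\theta}\Big)^2 .
\]
First order perturbation theory thus gives $\partial\mu/\partial\kappa_e(\kappa^0)=-I_e<0$, where $I_e$ belongs to the normalized state.
So $s\mapsto\mu(\kappa^0+s\ell)$ has a simple zero at $s=0$, which proves the first claim.

Fix a small $\delta>0$. For $\kappa=\kappa^0$ we have
\[
\kappa+[-\delta,\delta]\ell\subset U\qquad\text{and}\qquad\mu(\kappa-\delta\ell)>0>\mu(\kappa+\delta\ell),
\]
and this remains true for all $\kappa$ in a neighbourhood $U'$ of $\kappa^0$.
Every $\omega$ with $\omega\ell\in U'$ is therefore within distance $\delta$ of some $\omega'$ with $\omega'\ell\in\Sigma_j$.
These $\omega$ are relatively dense, and $p_j>0$ follows from \eqref{eq:surplus} and the Weyl law.
\end{proof}

It remains to exhibit a single point of $\Sigma_j$.
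We may put the frequency to zero on a forest, where states are constants together with flows, as in \cite{PT}.

\begin{lemma}\label{lem:contraction}
Partition $\mV$ into connected sets $\mV_1,\dots,\mV_k$ and choose a spanning tree in each of them.
Let $\mG'$ be the graph with $k$ vertices obtained by contracting these trees.
If $\Sigma_j$ is non-empty for $\mG'$, then it is non-empty for $\mG$.
\end{lemma}

\begin{proof}
Take a state on $\mG'$. Keep $\kappa$ and $p$ on the edges of $\mG'$, let $f$ be constant on each $\mV_i$, and put $\kappa_e=0$ on the trees.
On a tree edge $e=uv$, condition \eqref{eq:state} reads $p_{u,e}=-p_{v,e}$.
The prescribed values of $p$ at the vertices of $\mV_i$ sum to zero, and a flow on a tree can have any divergence of total sum zero.
So we can choose $p$ on the trees such that \eqref{eq:state} holds.
Restriction is an isomorphism from the cycle space of $\mG$ onto that of $\mG'$. It preserves $Q$, since $r_e=0$ on the trees.
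\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}\,(ii)]
By Lemmas~\ref{lem:recurrence} and~\ref{lem:contraction} and by \eqref{eq:reflection}, it suffices to find suitable states of index $j$, respectively $0$, on a contraction $\mG'$.
We mostly use states with $f\equiv1$ and the same value $p_e$ at both ends of each edge $e$.
Such a family is a state if and only if $\sum_{e\in\mE_v}p_e=0$ for all $v$. By \eqref{eq:resistance},
\[
r_e=\frac{2p_e}{1+p_e^2}.
\]

Let first $1\le j\le\beta-1$. Contracting a spanning tree of $\mG$ leaves one vertex with $\beta$ loops, for which $Z=\CC^\beta$.
Choose non-zero numbers $p_e$ with sum zero, exactly $j$ of which are negative.
Then $Q$ is non-degenerate with index $j$.

Next suppose that $\mG$ has a leaf $w$. Use the partition into $\{w\}$ and its complement, so that $\mG'$ consists of a vertex $v$ with $\beta$ loops and an edge $e=vw$.
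Put $f_v=1$ and $p=1$ on the loops, and
\[
p_{v,e}=-2\beta,\qquad p_{w,e}=0,\qquad f_w=\sqrt{1+4\beta^2}.
\]
This is a state with $r=1$ on all loops, so $Q|_Z$ is positive definite.

Finally, suppose that $\mG$ has no leaf and is not anomalous.
By Lemma~\ref{lem:graphs}, it has two vertex-disjoint cycles or a $K_4$ minor.
Since $\mG$ is connected, any family of disjoint connected sets of vertices can be enlarged to a partition into connected sets.
Hence there is a contraction $\mG'$ with a spanning subgraph $\mH$ which is either a dumbbell (two vertices, each with a loop, joined by one edge) or $K_4$.
Let $\mE_+$ consist of the two loops, respectively of a four-cycle in $K_4$, and let $\mE_-$ be the remaining edges of $\mH$.
Put $p^0_e=1$ on $\mE_+$ and $p_e^0=-2$ on $\mE_-$. These numbers sum to zero at every vertex.
For $t>0$ let
\[
p_e:=tp_e^0+c_e\quad\text{on }\mH,\qquad p_e:=1\quad\text{on all other edges of }\mG' .
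\]
Here the constants $c_e$ are chosen, independently of $t$, so that the sum of $p$ at every vertex is zero.
This is possible because $\mH$ is connected and not bipartite, so that its unsigned incidence matrix has full row rank.
As $t\to\infty$,
\[
tQ(y)=\sum_{e\in\mE_+}(2+o(1))|y_e|^2-\sum_{e\in\mE_-}(1+o(1))|y_e|^2+t\sum_{e\notin\mH}|y_e|^2 .
\]
By Lemma~\ref{lem:penalty}, $Q|_Z$ is positive definite for large $t$, provided that
\[
B(y):=2\sum_{e\in\mE_+}|y_e|^2-\sum_{e\in\mE_-}|y_e|^2
\]
is positive definite on the flows of $\mH$.
For the dumbbell this is clear, since a flow vanishes on the connecting edge.
A flow on $K_4$ with values $a$ and $b$ on the two diagonals takes the four values $c\pm\frac a2\pm\frac b2$ on the cyclically oriented four-cycle, for some $c\in\CC$.
Hence $B(y)=8|c|^2+|a|^2+|b|^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pleijel}]
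Intersect the residual set of \cite{BL} with the residual set of rationally independent lengths.
An eigenfunction $\psi_n$ supported on a loop $e$ has $\omega_n\ell_e/\pi$ nodal domains.
Since $\ell_e<L$, the Weyl law shows that this is less than $n$ for large $n$.
All other indices $n\ge2$ are generic, and the assertion follows from \eqref{eq:domains} and Theorem~\ref{thm:values}.
\end{proof}

\section{The density of Courant-sharp eigenfunctions}\label{sec:density}

In this section $\ell$ is rationally independent.
Fix a spanning tree, and let $\cT$ be the set of the $2^\beta$ vectors $\tau\in\{0,\pi\}^{\mE}$ which vanish on it.
For distinct $\tau,\tau'\in\cT$ we have $\ker d_{\tau'-\tau}=\{0\}$.
We say that $(n,\tau)$ has \emph{type $j$} if $\lambda_n(\tau)=\omega^2$ with $\omega>0$ and $\omega\ell+\tau\in\Sigma_j$.
In this case $\lambda_n(\tau)$ is simple, and in the notation of Proposition~\ref{prop:index},
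\begin{equation}\label{eq:type}
\phi=n-1+j .
\end{equation}
Our strategy is to count types over $\tau$ for fixed $n$. The following lemma converts such counts into densities.

\begin{lemma}\label{lem:density}
For every $\tau\in\cT$, the set of all $n$ such that $(n,\tau)$ has type $j$ has a density.
This density does not depend on $\tau$, and hence equals $p_j$. Moreover, $p_j=p_{\beta-j}$.
\end{lemma}

\begin{proof}
Let $F(\kappa):=\#\{s\in[0,1):\kappa+s\ell\in\Sigma_j\}$.
By the Tarski--Seidenberg theorem, $\Sigma_j$ is semialgebraic in the coordinates $(\cos\kappa_e,\sin\kappa_e)$.
Hence
\[
\{(\kappa,s)\in[0,2\pi)^{\mE}\times[0,1):\kappa+s\ell\in\Sigma_j\}
\]
is globally subanalytic. Its fibres over $\kappa$ are discrete by Lemma~\ref{lem:recurrence}.
For such a set, the fibres are finite and of bounded size, and the level sets of their cardinality are again globally subanalytic, with boundaries of measure zero \cite{vdDM}.
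Thus $F$ is Riemann integrable, and Weyl's equidistribution theorem gives
\[
\frac1T\,\#\{\omega\in(0,T]:\omega\ell+\tau\in\Sigma_j\}=\frac1T\int_0^TF(\omega\ell+\tau)\,\mathrm d\omega+O(T^{-1})\longrightarrow\int_{\TT^{\mE}}F
\]
as $T\to\infty$, where the torus has its normalized Haar measure.
Together with the Weyl law and \eqref{eq:surplus}, this proves the first two claims.
The same limit is obtained for $\omega\in[-T,0)$, so the last claim follows from \eqref{eq:reflection}.
\end{proof}

\subsection{The upper bound}

The next lemma says that an eigenvalue of type $0$ is the global minimum of its magnetic band.
That such local extrema are global is a principle due to Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM}.

\begin{lemma}\label{lem:minimum}
If $(n,\tau)$ has type $0$, then $\lambda_n(\tau+\alpha)\ge\lambda_n(\tau)$ for all $\alpha\in\TT^{\mE}$.
The inequality is strict if $\ker d_\alpha=\{0\}$.
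\end{lemma}

\begin{proof}
Let $\omega^2=\lambda_n(\tau)$. By \eqref{eq:N} and \eqref{eq:type}, $N_{\tau+\alpha}(\omega)\le\phi=n-1$.
If $\ker d_\alpha=\{0\}$, then adding \eqref{eq:N} and \eqref{eq:m} gives $N_{\tau+\alpha}(\omega)+m_{\tau+\alpha}(\omega)\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Lemma~\ref{lem:minimum}, for each $n$ there is at most one $\tau\in\cT$ such that $(n,\tau)$ has type $0$.
Averaging over $n$ with Lemma~\ref{lem:density} yields $2^\beta p_0\le1$.
\end{proof}

\subsection{The binomial law}

We now prove Theorem~\ref{thm:binomial}. The implication (b)$\Rightarrow$(c) is trivial.
For (a)$\Rightarrow$(b) we compare neighbouring vertices of the cube $\cT$. Alon and Goresky \cite{AG} did this for discrete graphs with vertex-disjoint cycles. The final count is the one familiar from unique sink orientations \cite{SW}.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}, (a)$\Rightarrow$(b)]
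By (a), $\mG$ has exactly $\beta$ cycles $C_1,\dots,C_\beta$, and each contains exactly one edge outside the spanning tree.
The unit circulations $y^1,\dots,y^\beta$ along them form a basis of $Z$ and have disjoint supports.
So $Q|_Z$ is diagonal in this basis.
For $J\subset\{1,\dots,\beta\}$, let $\alpha_J\in\cT$ equal $\pi$ precisely on the non-tree edges of the cycles $C_i$ with $i\in J$.
Then $y^i\in Z_{\alpha_J}$ for all $i\notin J$.

Since $\mG$ has no loops, $\sum_jp_j=1$.
By Lemma~\ref{lem:density}, for all $n$ in a set of density one, $(n,\tau)$ has a type for every $\tau\in\cT$. Fix such an $n$.
For $\tau\in\cT$, let $Q$ be the form of the corresponding state, let $\omega^2=\lambda_n(\tau)$, and put $P(\tau):=\{i:Q(y^i)>0\}$.
The type of $(n,\tau)$ is $j=\beta-|P(\tau)|$. We claim that
\begin{align}
\emptyset\ne J\subset P(\tau)\quad&\Longrightarrow\quad\lambda_n(\tau+\alpha_J)>\lambda_n(\tau),\label{eq:up}\\
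i\notin P(\tau)\quad&\Longrightarrow\quad\lambda_n(\tau+\alpha_{\{i\}})<\lambda_n(\tau).\label{eq:down}
\end{align}
In the first case, $Z_{\alpha_J}$ contains all $y^i$ with $Q(y^i)<0$, so $Q$ has index at least $j$ on it.
By \eqref{eq:N}, \eqref{eq:m} and \eqref{eq:type}, at most $\phi-j=n-1$ eigenvalues of $-\Delta_{\tau+\alpha_J}$ lie in $[0,\omega^2]$.

In the second case, $Z_{\alpha_{\{i\}}}$ has dimension $|\mE|-|\mV|=\beta-1$, so it is spanned by the $y^k$ with $k\neq i$.
On this space $Q$ is non-degenerate with index $j-1$. Hence $N_{\tau+\alpha_{\{i\}}}(\omega)=\phi-j+1=n$, and the claim follows.

Fix $J$, and split $\cT$ into the $2^{\beta-|J|}$ classes $\{\tau+\alpha_K:K\subset J\}$.
Each class contains exactly one $\tau$ with $J\subset P(\tau)$: a minimizer of $\lambda_n$ on the class has this property by \eqref{eq:down}, and there cannot be two such elements by \eqref{eq:up}.
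Hence
\[
\#\{\tau\in\cT:J\subset P(\tau)\}=2^{\beta-|J|}\qquad\text{for all }J .
\]
By inclusion and exclusion, every subset of $\{1,\dots,\beta\}$ occurs exactly once as $P(\tau)$.
So $(n,\tau)$ has type $j$ for exactly $\binom\beta j$ vectors $\tau$.
Averaging over $n$ gives $2^\beta p_j=\binom\beta j$.
\end{proof}

For the converse, we use recurrence once more. This time we produce magnetic bands whose minimum is not attained on $\cT$.
The mechanism is the cancellation of three or more complex amplitudes, as in \cite{BBW,ABG}.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}, (c)$\Rightarrow$(a)]
Suppose that two cycles share an edge.
Then two vertices of $\mG$ are joined by three internally disjoint paths.
Separate one of these two vertices from the other vertices of the three paths, and enlarge both sets. This gives a partition of $\mV$ into connected sets $\mV_1,\mV_2$ which are joined by a set $\mB$ of $k\ge3$ edges.
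We orient these edges from $\mV_1$ to $\mV_2$.

We first choose $\kappa_e\in(0,\pi)$ for $e\in\mB$. With $t_e:=1/\sin\kappa_e$ and $D:=\sum_{e\in\mB}\cot\kappa_e$, we want
\begin{equation}\label{eq:choice}
2\max_{e\in\mB}t_e<\sum_{e\in\mB}t_e,\qquad D<0,\qquad\Big|\sum_{e\in\mB}\pm t_e\Big|>|D|\quad\text{for all choices of signs}.
\end{equation}
Let $\cot\kappa_e=-(k-1)\eta$ on one edge and $\cot\kappa_e=\eta$ on the others, where $\eta>0$ is small.
Then $D=0$, and the quotient of the two values of $t_e$ lies strictly between $1$ and $2$.
So the first inequality holds and no signed sum vanishes.
A slight increase of one $\kappa_e$ now gives \eqref{eq:choice}.

On all other edges put $\kappa_e=\varepsilon$, with $\varepsilon>0$ small.
Let $M_{\mB}(\alpha)$ denote the contribution of $\mB$ to $M(\kappa,\alpha)$. Then
\[
M(\kappa,\alpha)[f]=M_{\mB}(\alpha)[f]+\frac1{\sin\varepsilon}\sum_{e\notin\mB}|(d_\alpha f)_e|^2-\tan\frac\varepsilon2\sum_{e=uv\notin\mB}(|f_u|^2+|f_v|^2).
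\]
By Lemma~\ref{lem:polygon}, there is a flux $\alpha$ supported on $\mB$ with $\sum_{e\in\mB}t_ee^{i\alpha_e}=0$.
If $f$ equals $a$ on $\mV_1$ and $b$ on $\mV_2$, then $M(\kappa,\alpha)[f]\le D(|a|^2+|b|^2)$.
Hence
\begin{equation}\label{eq:complex}
n_-(M(\kappa,\alpha))\ge2 .
\end{equation}

Now let $\tau\in\cT$, and let $K$ be the space of all $f$ with $(d_\tau f)_e=0$ for $e\notin\mB$.
It has dimension at most two.
If the dimension is two, then its elements take the values $\pm a$ on $\mV_1$ and $\pm b$ on $\mV_2$, with fixed signs. On $K$ we then have
\[
M_{\mB}(\tau)[f]=D(|a|^2+|b|^2)-2S\re(\overline ab),
\]
where $S$ is one of the signed sums in \eqref{eq:choice}. Since $|S|>|D|$, this form has a positive direction.
In all cases, therefore, $M_{\mB}(\tau)$ is positive definite on a subspace $K'\subset K$ of codimension at most one.
By Lemma~\ref{lem:penalty}, $M(\kappa,\tau)$ is positive definite on $K'\oplus K^\perp$ for small $\varepsilon$.
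We may thus fix $\varepsilon$ such that
\begin{equation}\label{eq:real}
n_-(M(\kappa,\tau))+n_0(M(\kappa,\tau))\le1\qquad\text{for all }\tau\in\cT .
\end{equation}

Conditions \eqref{eq:complex} and \eqref{eq:real} are open in $\kappa$.
They therefore hold with $\omega\ell$ in place of $\kappa$ for a relatively dense set of $\omega$.
For such $\omega$ and $n:=\sum_e\lfloor\omega\ell_e/\pi\rfloor+2$, formula \eqref{eq:counting} gives
\[
\lambda_n(\alpha)<\omega^2<\lambda_n(\tau)\qquad\text{for all }\tau\in\cT .
\]
By Lemma~\ref{lem:minimum}, no pair $(n,\tau)$ has type $0$.
Since $n=L\omega/\pi+O(1)$, these indices have positive lower density.
The averaging in the proof of Theorem~\ref{thm:density} now yields $2^\beta p_\beta=2^\beta p_0<1$.
\end{proof}

\appendix
\section{Three elementary lemmas}

The first lemma could also be extracted from Lov\'asz's classification of the graphs without two disjoint cycles \cite{Lovasz}.
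We derive it from Dirac's theorem \cite{Dirac} that every simple graph of minimum degree at least three has a $K_4$ minor.

\begin{lemma}\label{lem:graphs}
A connected graph of minimum degree at least three satisfies (A1) or (A2) if and only if it has neither two vertex-disjoint cycles nor a $K_4$ minor.
\end{lemma}

\begin{proof}
Each of (A1) and (A2) clearly excludes both configurations.
Conversely, let $\mG$ contain neither.
If there is a loop, its vertex lies on every cycle, so we assume that there is none.
Call a pair of vertices \emph{double} if it is joined by at least two edges.
By Dirac's theorem there is a double pair, and any two double pairs intersect.
So either the double pairs are the three pairs within a set $\{a,b,c\}$, or they all contain a common vertex $o$.

In the first case, deleting any two of $a,b,c$ leaves a forest.
A component $T$ of $\mG-\{a,b,c\}$ would be a tree sending at most one edge to each of $a$, $b$ and $c$.
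By the degree condition it sends out at least $|T|+2\ge3$ edges. So it would be adjacent to all three vertices, giving a $K_4$ minor.
Hence there is no such component, and (A2) holds.

In the second case, let $\{o,u\}$ be a double pair. Then $\mG-o$ is simple and $\mG-\{o,u\}$ is a forest.
Suppose that $\mG-o$ has a cycle.
It passes through $u$, so some component $T$ of $\mG-\{o,u\}$ contains two distinct neighbours of $u$.
Removing an edge of the path between them splits $T$ into subtrees $T_1$ and $T_2$, each of which contains a vertex of degree one in $T$.
Such a vertex has at least two edges to $\{o,u\}$ and at most one to $u$, so it is adjacent to $o$.
Then $\{o\}$, $\{u\}$, $T_1$ and $T_2$ form a $K_4$ minor.
This contradiction proves (A1).
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $0<a_1\le\dots\le a_k$ and $s:=a_1+\dots+a_k$.
The set of all values $|z_1+\dots+z_k|$ with $z_i\in\CC$ and $|z_i|=a_i$ is the interval $[\max\{0,2a_k-s\},s]$.
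\end{lemma}

\begin{proof}
The set is a continuous image of a torus, hence a closed interval, and its maximum is $s$.
For $k\geq2$, its minimum is the distance from $a_k$ to the interval belonging to $a_1,\dots,a_{k-1}$.
By induction, that interval has lower end at most $a_{k-1}\le a_k$ and upper end $s-a_k$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:penalty}
Let $P\ge0$, $B$ and $B_t$ be Hermitian forms on a finite-dimensional space, with $B_t\to B$ as $t\to\infty$.
If $B$ is positive definite on the null space of $P$, then $B_t+tP$ is positive definite for large $t$.
\end{lemma}

\begin{proof}
Otherwise there are $t_i\to\infty$ and unit vectors $x_i$ with $B_{t_i}[x_i]+t_iP[x_i]\le0$.
A limit point $x$ of the $x_i$ is a unit vector with $P[x]=0$ and $B[x]\le0$, a contradiction.
\end{proof}

\end{document}
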